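# Vector-valued BV maps on metric measure spaces: the sharp comparison constant and jumps in non-proper targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caamaño, Kline and Shanmugalingam proved that the relaxed variation and the AM-variation of a map into a Banach space $V$ are comparable when the domain is doubling, supports a $1$-Poincaré inequality and satisfies a density condition. We show that the best comparison constant independent of the domain is exactly the projection constant of $V^{**}$. With the endpoint form of the AM-variation, the upper bound holds on every complete separable metric measure space. It is sharp already on Euclidean cubes with weights bounded above and below. Consequently the two BV classes agree on all domains precisely for $\mathcal L_\infty$-spaces, and the two variations always agree precisely for $L^1$-preduals. We also extend their theorem on jump values from proper targets to all complete metric targets.

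## 1. Introduction

### 1.1. Definitions

A *metric measure space* $(X,d,\mu)$ is a complete separable metric space with a Borel measure that is finite on bounded sets. It is a *PI space* if it has more than one point, $\mu$ is doubling, and it supports a $1$-Poincaré inequality. *Curves* are nonconstant, compact, rectifiable and parametrized by arc length. Banach spaces are real and nonzero. Elements of $L^1(X;V)$ are represented by Borel maps with separable range.

For $u\in L^1(X;V)$, the relaxed variation in the sense of Miranda [Mi] is
$$
\mathcal E(u)=\inf\Big\{\liminf_k\int g_k\,d\mu:\ u_k\to u\text{ in }L^1(X;V),\ g_k\text{ an upper gradient of }u_k\Big\}.
$$
Define $\mathcal E_{\rm lip}(u)$ in the same way, with $u_k$ locally Lipschitz and $g_k=\operatorname{lip}u_k$, where $\operatorname{lip}v(x)=\limsup_{y\to x}\|v(y)-v(x)\|/d(x,y)$.

Martio's AM-modulus [Ma] of a curve family $\Gamma$ is the infimum of $\liminf_i\int h_i\,d\mu$ over sequences of Borel functions $h_i\ge0$ with $\liminf_i\int_\gamma h_i\,ds\ge1$ for all $\gamma\in\Gamma$. A sequence of Borel functions $\rho_i\ge0$ is called:

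* an *AM-bound* for $u$ if, for AM-almost every curve $\gamma$, there is a null set $N_\gamma$ of parameters such that
$$\|u(\gamma(s))-u(\gamma(t))\|\le\liminf_i\int_{\gamma|[s,t]}\rho_i\,ds\qquad(s<t,\ s,t\notin N_\gamma);$$
* an *endpoint bound* for $u$ if there is a $\mu$-null set $N$ such that, for every curve $\gamma$ with endpoints $x,y\notin N$,
$$\|u(x)-u(y)\|\le\liminf_i\int_\gamma\rho_i\,ds.$$

Let $\mathcal E_{AM}(u)$ and $\mathcal E^\circ_{AM}(u)$ be the infima of $\liminf_i\int\rho_i\,d\mu$ over AM-bounds and endpoint bounds, respectively. In the notation of [CKS], $\mathcal E(u)=\|Du\|(X)$ and $\mathcal E_{AM}(u)=\|D_{AM}u\|(X)$. Endpoint bounds appear in [DEKS, APS].

We will see that $\mathcal E_{AM}=\mathcal E^\circ_{AM}$ on PI spaces. On general spaces some control at endpoints is needed even for $V=\mathbb R$. Indeed, on $[-1,1]$ with $\mu=\mathcal L^1+\delta_0$, the function $u=\chi_{\{0\}}$ has $\mathcal E_{AM}(u)=0$ and $\mathcal E(u)=2$.

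### 1.2. Previous results

For real-valued functions, Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam [DEKS] proved that the two variations are comparable on PI spaces. Building on Ambrosio and Di Marino [AD], Ambrosio, Pasqualetto and Shanmugalingam [APS] recently proved that the relaxation, AM and test-plan approaches, suitably formulated, give *equal* variations on every locally complete space.

For Banach targets, [CKS, Theorem 1.1] gives $\mathcal E_{AM}\le\mathcal E\le C_X\mathcal E_{AM}$ on PI spaces satisfying $\liminf_{r\to0}\mu(B(x,r))/r=0$ almost everywhere. Here $C_X$ depends on the doubling and Poincaré constants. Brena, Nobili and Pasqualetto [BNP] proved comparability of several other definitions for metric targets, again on PI spaces and with constants depending on the space.

The second main result of [CKS] describes the jump values of BV maps from PI spaces into *proper* metric spaces. For real-valued functions see [LS]. For Euclidean domains see [A1] and, for a class of maps with non-proper targets, [AJ].

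### 1.3. New results

The *projection constant* $\lambda(Z)\in[1,\infty]$ of a Banach space $Z$ is the infimum of all $c$ such that every Banach space containing $Z$ isometrically admits a projection onto $Z$ of norm at most $c$.

**Theorem A.** *Let $V$ be a Banach space and put $\Lambda=\lambda(V^{**})$.*

1. *If $\Lambda<\infty$, then on every metric measure space and for every $u\in L^1(X;V)$,*
$$\mathcal E^\circ_{AM}(u)\le\mathcal E(u)\le\mathcal E_{\rm lip}(u)\le\Lambda\,\mathcal E^\circ_{AM}(u).$$
2. *On every PI space, $\mathcal E_{AM}=\mathcal E^\circ_{AM}$ and*
$$\mathcal E_{AM}(u)\le\mathcal E(u)\le\mathcal E_{\rm lip}(u)\le\min\{\Lambda,C_X\}\,\mathcal E_{AM}(u),$$
*where $C_X$ depends only on the doubling and Poincaré constants.*
3. *For every $c<\Lambda$ there are $n$, a Borel weight $w$ on $[0,1]^n$ with $0<\inf w\le\sup w<\infty$, and a linear map $u:\mathbb R^n\to V$ such that, on the PI space $([0,1]^n,|\cdot|,w\,dx)$,*
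$$\mathcal E_{AM}(u)\le\mathcal E^\circ_{AM}(u)\le1,\qquad \mathcal E(u)>c.$$
4. *If $\Lambda=\infty$, there are a compact geodesic metric measure space and $u\in L^1(X;V)$ with $\mathcal E^\circ_{AM}(u)<\infty=\mathcal E(u)$.*

Recall that $\lambda(V^{**})<\infty$ if and only if $V$ is an $\mathcal L_\infty$-space [LR], and $\lambda(V^{**})=1$ if and only if $V^*$ is isometric to an $L^1$-space [L]. This gives the following characterizations.

**Corollary.** *The classes $\{\mathcal E<\infty\}$ and $\{\mathcal E^\circ_{AM}<\infty\}$ coincide on all metric measure spaces if and only if $V$ is an $\mathcal L_\infty$-space. The identity $\mathcal E=\mathcal E^\circ_{AM}$ holds on all metric measure spaces, or equivalently on all PI spaces, if and only if $V^*$ is isometric to an $L^1$-space.*

Thus the scalar identity extends to $\ell_\infty^n$, $c_0$, $\ell_\infty$ and $C(K)$. In particular, the endpoint AM-variation of a map into any separable metric space equals its relaxed variation after isometric embedding in $\ell_\infty$.

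The identity fails already for the Euclidean plane as target, where the sharp constant is $4/\pi$. For Euclidean $\mathbb R^n$ the sharp constant is $n\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n+1}2))$, and for any $n$-dimensional target it is at most $\sqrt n$; see [TJ] for these classical values. For an infinite-dimensional Hilbert target, the two BV classes can differ.

For the second theorem, let $\mathcal H$ be the codimension one Hausdorff measure:
$$\mathcal H(A)=\lim_{\delta\to0}\mathcal H_\delta(A),\qquad \mathcal H_\delta(A)=\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.$$
Densities of sets are taken with respect to $\mu$. As in [CKS], $u\in BV_{AM}(X;Y)$ means that $u\in L^1(X;V)$ and $\mathcal E_{AM}(u)<\infty$ after an isometric embedding of $Y$ in a Banach space $V$. The jump set $\mathcal J(u)$ is the set of points at which $u$ has no approximate limit in $Y$.

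**Theorem B.** *Let $X$ be a PI space. There is $\beta>0$, depending only on the doubling and Poincaré constants, with the following property. Let $Y$ be any complete metric space and let $u\in BV_{AM}(X;Y)$. Then $\mathcal J(u)$ is $\sigma$-finite for $\mathcal H$. For $\mathcal H$-almost every $x\in X$ there is a set $\mathcal V(x)\subset Y$ with $1\le\#\mathcal V(x)\le1/\beta$ such that, for all $\varepsilon>0$:*

* *$u^{-1}(B(y,\varepsilon))$ has lower density at least $\beta$ at $x$ for each $y\in\mathcal V(x)$;*
* *$\{z:\operatorname{dist}(u(z),\mathcal V(x))\ge\varepsilon\}$ has density zero at $x$.*

*Such a point $x$ belongs to $\mathcal J(u)$ exactly when $\#\mathcal V(x)\ge2$.*

This is [CKS, Theorem 1.2] without properness, so it covers all Banach targets. Completeness cannot be dropped: take $X=[-1,1]$, $Y=(0,1]$ and $u(x)=|x|$ for $x\neq0$, and note that $\mathcal H(\{0\})>0$.

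## 2. Preliminaries

A subsequence of a bound of either kind is again a bound. If $\Gamma$ is AM-null and $\varepsilon>0$, summing admissible sequences of small mass gives $h_i\geq 0$ with
$$\sup_i\int h_i\,d\mu\le\varepsilon,\qquad \int_\gamma h_i\,ds\to\infty\quad(\gamma\in\Gamma).\tag{2.1}$$
In the same way, countable unions of AM-null families are AM-null.

On every metric measure space,
$$\mathcal E_{AM}\le\mathcal E^\circ_{AM}\le\mathcal E\le\mathcal E_{\rm lip}.\tag{2.2}$$
The first inequality holds because the curves with positive length in a given Borel null set form an AM-null family. For the second, pass to a subsequence with $u_k\to u$ almost everywhere; then $(g_k)$ is an endpoint bound. The third holds because $\operatorname{lip}v$ is an upper gradient of a locally Lipschitz map $v$.

We use the following form of the scalar theorem of Ambrosio and Di Marino [AD, D]; see also [APS]. Let $f\in L^1(X)$ and $c\ge0$. Suppose that
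$$\int|f(\gamma_1)-f(\gamma_0)|\,d\pi(\gamma)\le KLc$$
whenever $\pi$ is a Borel probability measure on $L$-Lipschitz paths $[0,1]\to X$ whose time marginals are all at most $K\mu$. Then $\mathcal E_{\rm lip}(f)\le c$.

If $(\rho_i)$ is an endpoint bound for $f$, Fatou's lemma verifies this hypothesis with $c=\liminf_i\int\rho_i\,d\mu$. Therefore, on every metric measure space,
$$\mathcal E_{\rm lip}(f)\le\mathcal E^\circ_{AM}(f)\qquad\text{for real-valued }f.\tag{2.3}$$

We also need a standard local description of $\lambda(V^{**})$.

**Lemma 2.1.** *$\lambda(V^{**})$ is the infimum of the numbers $c$ with the following property: for every finite-dimensional subspace $F\subset V$ there are $m$ and linear maps $A:V\to\ell_\infty^m$, $S:\ell_\infty^m\to V$ such that*
$$\|A\|\le1,\qquad\|S\|\le c,\qquad SAv=v\quad(v\in F).\tag{2.4}$$

*Proof.* Let $\lambda(V^{**})<c$. Embed $V^{**}$ isometrically in some $\ell_\infty(I)$, and take a projection $P$ onto $V^{**}$ with $\|P\|<c$. Given $F$ and $\varepsilon>0$, there are a subspace $G\supset F$ of $\ell_\infty(I)$ and an isomorphism $J:G\to\ell_\infty^m$ with $\|J\|\le1$ and $\|J^{-1}\|\le1+\varepsilon$. The principle of local reflexivity [LR] gives $R:PG\to V$ of norm at most $1+\varepsilon$ that fixes $F$. Extend $J|_F$ coordinatewise to a contraction $A$ on $V$, and put $S=RPJ^{-1}$. For small $\varepsilon$ this gives (2.4).

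Conversely, suppose that $A_F,S_F$ satisfy (2.4) for every $F$. Let $W$ be the $\ell_\infty$-sum of the spaces $\ell_\infty^{m_F}$. Define $Av=(A_Fv)_F\in W$ and $Sz=w^*\text{-}\lim S_Fz_F\in V^{**}$, where the limit is along an ultrafilter containing all sets $\{F:F\supset F_0\}$. Then $SA$ is the canonical embedding $V\to V^{**}$. Take second adjoints and compose with the canonical projection $V^{****}\to V^{**}$. This factors the identity of $V^{**}$ through $W^{**}$ with product of norms at most $c$. Being the dual of an $L^1$-space, $W^{**}$ is $1$-injective. Hence $\lambda(V^{**})\le c$. ∎

## 3. The upper bound on arbitrary spaces

The coordinates of an $\ell_\infty^m$-valued map must be approximated so that their gradients concentrate in the same places. We achieve this by applying (2.3) to weighted measures and using the minimax theorem.

**Proposition 3.1.** *For $u\in L^1(X;\ell_\infty^m)$ we have $\mathcal E_{\rm lip}(u)=\mathcal E^\circ_{AM}(u)$.*

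*Proof.* Let $(\rho_i)$ be an endpoint bound for $u=(u_1,\dots,u_m)$ with $e=\liminf_i\int\rho_i\,d\mu<\infty$. It is also an endpoint bound for each $u_j$. Fix $\delta>0$ and set
$$\mathcal C_j=\{f\text{ locally Lipschitz}:\|f-u_j\|_{L^1}<\delta,\ \operatorname{lip}f\in L^1\},\qquad\mathcal C=\prod_j\mathcal C_j.$$
The set $\mathcal C$ is convex, and it is nonempty by (2.3). The set
$$\mathcal W=\Big\{w\in L^\infty(\mu)^m:w_j\ge0,\ \sum_jw_j\le1\Big\}$$
is convex and weak* compact. The function
$$\Phi(v,w)=\sum_j\int w_j\operatorname{lip}v_j\,d\mu$$
is convex in $v\in\mathcal C$, and affine and weak* continuous in $w\in\mathcal W$. Under these hypotheses the minimax theorem [R, Theorem 9.4.2] allows us to exchange infimum and supremum. Since $\operatorname{lip}v=\max_j\operatorname{lip}v_j$,
$$\inf_{v\in\mathcal C}\int\operatorname{lip}v\,d\mu=\inf_{v\in\mathcal C}\sup_{w\in\mathcal W}\Phi(v,w)=\sup_{w\in\mathcal W}\sum_j\inf_{f\in\mathcal C_j}\int w_j\operatorname{lip}f\,d\mu.$$

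Fix $w\in\mathcal W$ and $\eta>0$. The measure $(w_j+\eta)\mu$ is comparable to $\mu$, so it has the same null sets, endpoint bounds and $L^1$-convergent sequences. Applying (2.3) with this measure gives
$$\inf_{f\in\mathcal C_j}\int w_j\operatorname{lip}f\,d\mu\le\liminf_i\int(w_j+\eta)\rho_i\,d\mu.$$
The sum of the right sides over $j$ is at most $(1+m\eta)e$. Letting $\eta\to0$ yields $\inf_{\mathcal C}\int\operatorname{lip}v\,d\mu\le e$. Since $\delta$ was arbitrary, $\mathcal E_{\rm lip}(u)\le e$. The reverse inequality is in (2.2). ∎

**Proof of Theorem A(1).** Let $c>\Lambda$ and let $(y_k)$ be dense in the range of $u$. Choose $A_k,S_k$ as in (2.4) for $F=\operatorname{span}\{y_1,\dots,y_k\}$. Then $S_kA_ku\to u$ pointwise, and in $L^1$ by dominated convergence. The functional $\mathcal E_{\rm lip}$ is lower semicontinuous in $L^1$, so
$$\mathcal E_{\rm lip}(u)\le c\liminf_k\mathcal E_{\rm lip}(A_ku)=c\liminf_k\mathcal E^\circ_{AM}(A_ku)\le c\,\mathcal E^\circ_{AM}(u).$$
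Let $c\downarrow\Lambda$ and use (2.2). ∎

## 4. Sharpness

The first step is an instance of the classical trace duality between $1$-summing operators and operators factoring through $L^\infty$; compare [TJ]. We give a direct proof.

**Lemma 4.1.** *Let $0<c<\lambda(V^{**})$. There are bounded linear maps $T:\mathbb R^n\to V$ and $B:V\to\mathbb R^n$, Euclidean unit vectors $\theta_1,\dots,\theta_m$, and numbers $a_j>0$, such that $b_j:=\|B^*\theta_j\|>0$ and*
$$\|Tx\|\le\sum_ja_j|\theta_j\cdot x|\quad(x\in\mathbb R^n),\qquad\sum_ja_jb_j\le1,\qquad\operatorname{tr}(BT)>c.\tag{4.1}$$

*Proof.* Choose $\kappa\in(0,1)$ and $c'$ with $c/\kappa<c'<\lambda(V^{**})$. By Lemma 2.1, some finite-dimensional $F$ admits no factorization (2.4) with constant $c'$. Choose a contraction $A:V\to\ell_\infty^k$ with $\|Av\|\ge\kappa\|v\|$ on $F$. Let $S_0:\ell_\infty^k\to V$ be a linear extension of $(A|_F)^{-1}$. Then $S_0$ has distance at least $c'$ from the subspace $\mathcal N$ of operators vanishing on $AF$.

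For $S:\ell_\infty^k\to V$ we have $\|S\|=\max_{\sigma\in\{\pm1\}^k}\|S\sigma\|$. The Hahn–Banach theorem therefore gives $f_\sigma\in V^*$ with
$$\sum_\sigma\|f_\sigma\|\le1,\qquad\sum_\sigma f_\sigma(S_0\sigma)\ge c',\qquad\sum_\sigma f_\sigma(S\sigma)=0\quad(S\in\mathcal N).$$
Put $Uv=\sum_\sigma f_\sigma(v)\sigma$. If a functional $\xi$ annihilates $AF$, then $S=\xi(\cdot)v$ lies in $\mathcal N$, and hence $\xi(Uv)=0$. Thus $Uv\in AF$, and
$$\kappa\|S_0Uv\|\le\|Uv\|\le\sum_\sigma|f_\sigma(v)|.$$

Let the components of $B:V\to\mathbb R^n$ be a basis of $\operatorname{span}\{f_\sigma\}$. Then $B$ is onto and $f_\sigma=B^*\xi_\sigma$ for some $\xi_\sigma\in\mathbb R^n$. Define
$$Tx=\kappa\sum_\sigma(\xi_\sigma\cdot x)S_0\sigma.$$
Since $TB=\kappa S_0U$, we have $\|Tx\|\le\sum_\sigma|\xi_\sigma\cdot x|$. Also $\operatorname{tr}(BT)=\kappa\sum_\sigma f_\sigma(S_0\sigma)>c$. Finally, list the nonzero $\xi_\sigma$ as $a_j\theta_j$. ∎

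We now lower the weight on a dense family of thin slabs normal to the $\theta_j$. Lowering a weight on a small dense set to affect relaxation is an idea from a one-dimensional scalar example in [HKLL].

**Proof of Theorem A(3).** We may assume $c>0$. Take the data of Lemma 4.1, and extend $\theta_j,a_j,b_j$ periodically in $j$ with period $m$. Put $Q=[0,1]^n$ and $M=n\|B\|$, so that $b_j\le M$. Fix $\eta\in(0,1)$.

*Step 1: slabs.* For a unit vector $\theta$ and $p,\tau\in(0,1)$, consider the compact set
$$S(\theta,p,\tau)=\{x\in Q:\theta\cdot x\in p\mathbb Z+[0,\tau p]\}.$$
The function $\psi(t)=\tau^{-1}\int_0^t\chi_{p\mathbb Z+[0,\tau p]}$ satisfies $|\psi(t)-t|\le p$. Hence every curve in $Q$ from $x$ to $y$ satisfies
$$\frac1\tau\int_\gamma\chi_{S(\theta,p,\tau)}\,ds\ge|\psi(\theta\cdot x)-\psi(\theta\cdot y)|\ge|\theta\cdot(x-y)|-2p.\tag{4.2}$$
For $h\in C^1(Q)$, integrating $h\,\partial_\theta[\psi(\theta\cdot x)-\theta\cdot x]$ by parts gives
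$$\Big|\frac1\tau\int_{S(\theta,p,\tau)}h\,dx-\int_Qh\,dx\Big|\le C(h)\,p,\tag{4.3}$$
with $C(h)$ independent of $p$ and $\tau$. In particular $|S(\theta,p,\tau)|\to0$ as $\tau\to0$.

*Step 2: the weight.* Choose $r_0>\max_Q\|Tx\|$ and define $R:V\to V$ by
$$R(v)=q(\|v\|)v,\qquad q(t)=\min\{1,(1-\eta\log(t/r_0))_+\}.$$
This map is bounded and fixes $T(Q)$. It is $(1+\eta)$-Lipschitz, since $0\le q\le1$ and $|q'(t)|\le\eta/t$. Put $L=\sup_V|BR|$. Fix $\varphi_0\in C_c^\infty((0,1)^n;[0,1])$ with $\int\varphi_0>1-\eta$.

For $i\ge1$ we choose smooth functions $\varphi_i:\mathbb R^n\to[0,1]$ and slab systems $S_i=S(\theta_i,p_i,\tau_i)$ with $|S_i|<2^{-i}\eta$, inductively and in the following order.

* Choose $\varphi_i$ vanishing on $S_1\cup\dots\cup S_{i-1}$ with $\int_Q(1-\varphi_i)<\eta$. This is possible because that union is compact and has measure less than $\eta$.
* Using (4.3), choose $p_i<1/i$ so that, for all $\tau\in(0,1)$,
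$$\frac1\tau\int_{S(\theta_i,p_i,\tau)}\big(b_i+M(1-\varphi_i)\big)\,dx\le b_i+2M\eta.\tag{4.4}$$
* Choose $\tau_i$ so small that
$$|S_i|\big(1+L\|\nabla(\varphi_0\varphi_i)\|_\infty\big)<2^{-i}\eta.\tag{4.5}$$

Put $\zeta_i=\varphi_i\chi_{S_i}$. The sets $\{\zeta_i>0\}$ are pairwise disjoint. Define
$$w=\sum_{i\ge1}b_i\zeta_i+M\Big(1-\sum_{i\ge1}\zeta_i\Big).$$
Then $\min_jb_j\le w\le M$, and $w\le b_i+M(1-\varphi_i)$ on $S_i$.

*Step 3: an endpoint bound.* Set
$$\rho_k=\sum_{i=km+1}^{km+m}\frac{a_i}{\tau_i}\chi_{S_i}.$$
By (4.1) and (4.2), $(\rho_k)$ is an endpoint bound for $T|_Q$ with empty exceptional set. By (4.1) and (4.4),
$$\sup_k\int_Q\rho_kw\,dx\le1+2M\eta\sum_{j=1}^ma_j.\tag{4.6}$$

*Step 4: the relaxed variation.* Let $v\in L^1(Q;V)$ have an integrable upper gradient $g$, and put $F=BR(v)$. For each $\xi\in\mathbb R^n$, the function $(1+\eta)\|B^*\xi\|g$ is an upper gradient of $\xi\cdot F$. Hence $F\in W^{1,1}((0,1)^n;\mathbb R^n)$, and almost everywhere
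$$|F|\le L,\qquad|\operatorname{div}F|\le(1+\eta)Mg,\qquad|\partial_{\theta_i}(\theta_i\cdot F)|\le(1+\eta)b_ig.$$
Let $P_i$ be the orthogonal projection onto $\theta_i^\perp$, so that
$$\operatorname{div}F=\partial_{\theta_i}(\theta_i\cdot F)+\operatorname{div}(P_iF).$$
The last term involves only derivatives orthogonal to $\theta_i$, and inside $Q$ the function $\chi_{S_i}$ depends only on $\theta_i\cdot x$. Integration by parts and (4.5) therefore give
$$\Big|\int\varphi_0\zeta_i\operatorname{div}(P_iF)\,dx\Big|=\Big|\int_{S_i}\nabla(\varphi_0\varphi_i)\cdot P_iF\,dx\Big|\le2^{-i}\eta.$$
Splitting $1=(1-\sum_i\zeta_i)+\sum_i\zeta_i$, we conclude that
$$-\int\nabla\varphi_0\cdot F\,dx=\int\varphi_0\operatorname{div}F\,dx\le(1+\eta)\int_Qgw\,dx+\eta.$$
If $v_k\to T$ in $L^1$, then $BR(v_k)\to BT$ in $L^1$, and the left side tends to $\operatorname{tr}(BT)\int\varphi_0$. Thus
$$\mathcal E(T)\ge\frac{(1-\eta)\operatorname{tr}(BT)-\eta}{1+\eta}.\tag{4.7}$$

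Let $u$ be $T$ divided by the right side of (4.6). Then $\mathcal E^\circ_{AM}(u)\le1$. Since $M$ and the $a_j$ do not depend on $\eta$, (4.7) gives $\mathcal E(u)>c$ for small $\eta$. ∎

**Proof of Theorem A(4).** The preceding proof provides weighted cubes $Q_k$ and linear maps $u_k$ with $\mathcal E(u_k)\ge1$, together with endpoint bounds $(\rho_i^k)_i$ that have empty exceptional set and integrals at most $2^{-k}$.

Multiplying the metric and the measure by the same factor $t>0$, and dividing the $\rho_i^k$ by $t$, preserves these properties. So we may also assume that the diameter and measure of $Q_k$, and $\|u_k\|_{L^1}$, are at most $2^{-k}$.

Glue the cubes at their vertices $0$, with the path metric and the sum of the measures. The resulting space $X$ is compact and geodesic. Put $u=u_k$ on $Q_k$; then $u\in L^1(X;V)$. Restricting approximating sequences to the cubes shows that $\mathcal E(u)\ge\sum_k\mathcal E(u_k)=\infty$.

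Let $r_k:X\to Q_k$ collapse all other cubes to $0$, so that $u=\sum_ku_k\circ r_k$. For a curve $\gamma$ from $x$ to $y$, the endpoint inequality along $r_k\circ\gamma$ reads
$$\|u_k(r_kx)-u_k(r_ky)\|\le\liminf_i\int_\gamma\rho_i^k\chi_{Q_k\setminus\{0\}}\,ds.$$
Summing over $k$, we see that $\rho_i=\sum_k\rho^k_i\chi_{Q_k\setminus\{0\}}$ is an endpoint bound for $u$. Hence $\mathcal E^\circ_{AM}(u)\le1$. ∎

## 5. PI spaces

From now on $X$ is a PI space. In particular it is proper and connected. Constants $C,C_1,C_2$ depend only on the doubling and Poincaré constants. We use the Lebesgue differentiation theorem and the weak type estimate $\mu(\{M\nu>t\})\le C\nu(X)/t$ from [HKST]. Here
$$M_s\nu(x)=\sup_{0<r\le s}\frac{\nu(B(x,r))}{\mu(B(x,r))},\qquad M\nu=\sup_sM_s\nu.$$

We also use the Semmes pencils of [DEKS, Section 3]. For $x\ne y$ there is a probability measure $\sigma_{xy}$ on curves from $x$ to $y$ such that, for all Borel $h\ge0$,
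$$\int\!\!\int_\gamma h\,ds\,d\sigma_{xy}\le C\int_{B(x,Cd(x,y))}h\,(R_x+R_y)\,d\mu,\qquad R_x(z)=\frac{d(x,z)}{\mu(B(x,d(x,z)))}.\tag{5.1}$$

The next lemma replaces the density hypothesis of [CKS].

**Lemma 5.1.** *For $\mu$-almost every $x$, $\limsup_{r\to0}\mu(B(x,r))/r<\infty$.*

*Proof.* Otherwise the upper limit is infinite on a compact set $K$ with $\mu(K)>0$. By the $5r$-covering lemma, $K$ has zero one-dimensional Hausdorff measure, so every curve has zero length in $K$. Thus $\chi_{X\setminus K}$ is an upper gradient of every $1$-Lipschitz function.

Let $x$ be a density point of $K$ and put $f=d(x,\cdot)$. By the Poincaré inequality, the mean oscillation of $f$ on $B(x,r)$ is $o(r)$. For small $r$, connectedness gives $z$ with $d(x,z)=r/2$. Then $f\le r/8$ on $B(x,r/8)$ and $f\ge3r/8$ on $B(z,r/8)$. By doubling, the mean oscillation is at least $r/C$, a contradiction. ∎

**Proof of Theorem A(2).** Let $\mathcal E_{AM}(u)<e<\infty$. By (2.1), there is an AM-bound with $\sup_i\int\rho_i\,d\mu<e$ such that $\int_\gamma\rho_i\,ds\to\infty$ on all its exceptional curves. Write
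$$m(\gamma,x)=\operatorname*{ess\,inf}_t\|u(\gamma(t))-u(x)\|.$$
By the triangle inequality, *every* curve from $x$ to $y$ satisfies
$$\|u(x)-u(y)\|\le m(\gamma,x)+m(\gamma,y)+\liminf_i\int_\gamma\rho_i\,ds.\tag{5.2}$$
Steps 1 and 2 follow the scheme of [DEKS, CKS].

*Step 1: a Poincaré inequality.* Let $x\ne y$ be Lebesgue points of $u$ at which Lemma 5.1 holds, and let $r<d(x,y)/4$. Each curve from $x$ to $y$ has length at least $r$ in $A_r=B(x,2r)\setminus B(x,r)$. Thus
$$m(\gamma,x)\le\frac1r\int_\gamma\chi_{A_r}\|u-u(x)\|\,ds.$$
On $A_r$ we have $R_x\le Cr/\mu(B(x,2r))$ and $R_y\le C_{xy}$, with $C_{xy}$ independent of $r$. By (5.1), the $\sigma_{xy}$-integral of the right side is at most
$$C\Big(1+C_{xy}\frac{\mu(B(x,2r))}r\Big)\frac1{\mu(B(x,2r))}\int_{B(x,2r)}\|u-u(x)\|\,d\mu,$$
which tends to $0$ as $r\to0$. So $m(\gamma,x)=0$, and likewise $m(\gamma,y)=0$, for $\sigma_{xy}$-almost every $\gamma$. Now (5.2), Fatou's lemma and (5.1) give
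$$\|u(x)-u(y)\|\le C\liminf_i\int_{B(x,Cd(x,y))}\rho_i\,(R_x+R_y)\,d\mu.$$

Let $B$ be a ball of radius $r$, and let $u_B$ be the mean of $u$ over $B$. Summing over dyadic annuli about $z$ gives $\int_BR_x(z)\,d\mu(x)\le Cr$ for $z\in CB$. Integrating the last inequality over $x,y\in B$ therefore yields
$$\int_B\|u-u_B\|\,d\mu\le Cr\liminf_i\int_{CB}\rho_i\,d\mu.$$
Let $\nu$ be a weak* limit of a subsequence of the measures $\rho_i\mu$. Then $\nu(X)\le e$. Since closed balls are compact, after enlarging $C$ we obtain
$$\int_B\|u-u_B\|\,d\mu\le Cr\,\nu(CB)\quad\text{for every ball }B\text{ of radius }r.\tag{5.3}$$

*Step 2: approximation.* Take a cover of $X$ by balls $B_j$ of radius $r$ whose fixed dilates have bounded overlap, and a $C/r$-Lipschitz partition of unity $(\phi_j)$ subordinate to $(2B_j)$. The map $u_r=\sum_ju_{B_j}\phi_j$ is locally Lipschitz. The standard estimate for this discrete convolution [CKS, Section 4] and (5.3) give
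$$\int_{B_j}\big(\|u_r-u\|+r\operatorname{lip}u_r\big)\,d\mu\le C\int_{5B_j}\|u-u_{5B_j}\|\,d\mu\le Cr\,\nu(CB_j).$$
Summing over $j$, we find that $u_r\to u$ in $L^1$ and
$$\limsup_{r\to0}\int_U\operatorname{lip}u_r\,d\mu\le C\nu(\overline U)\qquad(U\subset X\text{ open}).\tag{5.4}$$
In particular $\mathcal E_{\rm lip}(u)\le Ce$.

*Step 3: endpoints.* Telescoping (5.3) over dyadic balls shows that, for Lebesgue points $x,z$ with $d(x,z)\le r$,
$$\|u(x)-u(z)\|\le C_1r\big(M_{C_1r}\nu(x)+M_{C_1r}\nu(z)\big).\tag{5.5}$$
By the weak type estimate and the Lebesgue decomposition of $\nu$, almost all of $X$ is covered by countably many compact sets $K$ of Lebesgue points with the following property: for some $L=L(K)$, we have $M\nu\le L$ on $K$ and $\nu|_K\le L\mu$.

Fix such a $K$ and $\varepsilon>0$. Let $\nu_r$ be the restriction of $\nu$ to $\{0<\operatorname{dist}(\cdot,K)\le(C_1+1)r\}$, so that $\nu_r(X)\to0$ as $r\to0$. For $x\in K$, (5.5) gives
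$$\|u(x)-u(z)\|\le C_1r\big(2L+M\nu_r(z)\big).$$
Let $Z_r$ be the union of $\{M\nu_r>\varepsilon/(2C_1r)\}$ and the set of non-Lebesgue points of $u$. Then
$$\mu(Z_r)/r\le C\nu_r(X)/\varepsilon\to0.$$

Suppose that $\gamma$ has an endpoint $x\in K$ with $m(\gamma,x)>\varepsilon$. For all small $r$, almost all of its subarc of length $r$ at that endpoint lies in $Z_r$. So the sequence $(i\chi_{Z_{1/i}})_i$ is admissible for the family of these curves, and this family is AM-null.

Take the union of these families over all $K$ and rational $\varepsilon$, and add to $(\rho_i)$ a corresponding sequence (2.1) of small mass. By (5.2), the result is an endpoint bound whose exceptional set is the complement of the union of the sets $K$. Hence $\mathcal E^\circ_{AM}(u)\le e$.

Letting $e\downarrow\mathcal E_{AM}(u)$ and using (2.2) and part (1) completes the proof of Theorem A. ∎

## 6. Jumps in complete targets

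For real-valued $f\in L^1_{loc}(X)$, let $\|Df\|$ be Miranda's variation measure, defined on open sets by $L^1_{loc}$ relaxation. Put $P(E,\cdot)=\|D\chi_E\|$. Let $\partial_*E$ be the set of points where both $E$ and its complement have positive upper density. We use the following known facts.

**(P1)** [Mi] The perimeter of open sets $U$, $E\mapsto P(E,U)$, is lower semicontinuous under $L^1_{loc}$ convergence, and $P(E\setminus F,\cdot)\le P(E,\cdot)+P(F,\cdot)$. The coarea formula $\|Df\|=\int_{\mathbb R}P(\{f>t\},\cdot)\,dt$ holds. For balls $B$ of radius $r$,
$$\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Cr\,P(E,C_2B).$$

**(P2)** [A2, AMP] If $P(E,X)<\infty$, then $P(E,\cdot)$ is comparable to $\mathcal H|_{\partial_*E}$. Moreover, at $\mathcal H$-almost every point, $E$ has either density zero or lower density at least $\beta$. The comparison constants and $\beta\in(0,\frac12]$ depend only on the doubling and Poincaré constants.

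The first lemma is a version of the usual boxing argument.

**Lemma 6.1.** *Let $A$ be a Borel subset of an open set $U$. Suppose that $\chi_{E_n}\to0$ in $L^1_{loc}$, and that every $E_n$ has lower density at least $\beta$ at every point of $A$. Then $\mathcal H(A)\le C\liminf_nP(E_n,U)$.*

*Proof.* By exhaustion, we may assume that $A$ is bounded and has positive distance from $X\setminus U$. Put $\alpha=\beta/(2C_d)$, where $C_d$ is the doubling constant, and fix a small $\delta>0$.

For large $n$, the proportion of $B(x,\delta)$ occupied by $E_n$ is at most $\alpha$ for all $x\in A$. Halve the radius until this proportion first exceeds $\alpha$, say at radius $r_x$. By doubling, it is then at most $1/2$. Hence (P1) gives
$$\mu(B(x,r_x))/r_x\le C\,P(E_n,B(x,C_2r_x)).$$
Applying the $5r$-covering lemma to the balls $B(x,C_2r_x)\subset U$, we get $\mathcal H_{5C_2\delta}(A)\le CP(E_n,U)$. Let $n\to\infty$ and then $\delta\to0$. ∎

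The following dominated convergence principle takes the place of compactness in the target.

**Proposition 6.2.** *Let $f_n\in L^1_{loc}(X)$ decrease pointwise to $0$, and suppose that $\|Df_n\|\le\nu$ for a single finite Borel measure $\nu$. Let $\varepsilon>0$. Then for $\mathcal H$-almost every $x$ there is $n$ such that $\{f_n>\varepsilon\}$ has density zero at $x$.*

*Proof.* Let $A$ be the Borel set of points at which every $\{f_n>\varepsilon\}$ has positive upper density. Choose open sets $U_l\supset A$ with $\nu(U_l\setminus A)\le4^{-l}$, and put $\psi=1+\sum_l2^l\chi_{U_l\setminus A}$. By the coarea formula,
$$\int_0^\varepsilon\!\int\psi\,dP(\{f_n>t\},\cdot)\,dt\le\int\psi\,d\nu<\infty.$$
By Fatou's lemma there are $t\in(0,\varepsilon)$ and $b<\infty$ such that, after passing to a subsequence, the sets $E_n=\{f_n>t\}$ satisfy
$$P(E_n,X)\le b,\qquad P(E_n,U_l\setminus A)\le2^{-l}b\qquad\text{for all }n,l.\tag{6.1}$$

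The sets $E_n$ decrease to the empty set, and each has positive upper density at every point of $A$. Their complements increase, so the sets $A\cap\partial_*E_n$ *increase* with $n$. By (P2) and (6.1), their union $J$ satisfies $\mathcal H(J)\le Cb<\infty$.

The sets $D_k=E_k\setminus E_{k+1}$ are disjoint and have finite perimeter. By (P2), $\mathcal H$-almost every point lies in at most $1/\beta$ of the sets $\partial_*D_k$. Since $\mathcal H(J)<\infty$, it follows that
$$\mathcal H(J_n)\to0,\qquad\text{where }J_n=J\cap\bigcup_{k\ge n}\partial_*D_k.$$

For $m>n$, the set $\partial_*(E_n\setminus E_m)$ is contained both in $\partial_*E_n\cup\partial_*E_m$ and in $\bigcup_{n\le k<m}\partial_*D_k$. Its intersection with $A$ is thus contained in $J_n$. Using (P2) on $A$, and (P1) and (6.1) on $U_l\setminus A$, we obtain
$$P(E_n\setminus E_m,U_l)\le C\mathcal H(J_n)+2^{1-l}b.$$
Let $m\to\infty$. By lower semicontinuity, the same bound holds for $P(E_n,U_l)$.

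By (P2), all $E_n$ have lower density at least $\beta$ at $\mathcal H$-almost every point of $A$. Lemma 6.1 now gives $\mathcal H(A)\le C2^{-l}b$ for every $l$. Hence $\mathcal H(A)=0$. ∎

**Proof of Theorem B.** Replacing $Y$ by the closure of the range of $u$, we may assume that $Y\subset V$ has a dense sequence $(y_k)$.

Every $1$-Lipschitz function $\phi:Y\to\mathbb R$ extends to a $1$-Lipschitz function on $V$. Composing the maps $u_r$ of Section 5 with this extension, (5.4) gives $\|D(\phi\circ u)\|(U)\le C\nu(\overline U)$ for all open $U$. By regularity of finite Borel measures,
$$\|D(\phi\circ u)\|\le C\nu.\tag{6.2}$$

This has two consequences. First, Proposition 6.2 applies to $f_n=\min_{k\le n}d_Y(u,y_k)$. Second, by the coarea formula for the functions $d_Y(u,y_k)$, the topology of $Y$ has a countable base $\mathcal B$ of balls whose preimages under $u$ have finite perimeter.

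Let $N$ be an $\mathcal H$-null set outside which the density alternative in (P2) holds for all these preimages, and the conclusion of Proposition 6.2 holds for all rational $\varepsilon>0$. Fix $x\notin N$. Call a Borel set $Z\subset Y$ *heavy* if $u^{-1}(Z)$ has positive upper density at $x$. Let $\mathcal V(x)$ be the set of points all of whose open neighbourhoods are heavy.

Every open neighbourhood of a point of $\mathcal V(x)$ contains a heavy ball from $\mathcal B$. Its preimage therefore has lower density at least $\beta$ at $x$. Taking disjoint neighbourhoods shows that $\#\mathcal V(x)\le1/\beta$.

We claim that every closed heavy set $Z$ meets $\mathcal V(x)$. For each rational $\varepsilon>0$, the choice of $N$ shows that $Y$ is the union of finitely many closed balls of radius $\varepsilon$ and a set that is not heavy. So $Z$ contains a closed heavy set of diameter at most $2\varepsilon$. Iterating, we obtain nested closed heavy subsets of $Z$ with diameters tending to zero. By completeness they have a common point, and this point lies in $\mathcal V(x)$. This proves the claim.

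Taking $Z=Y$ shows that $\mathcal V(x)\ne\emptyset$. The closed set $\{y:\operatorname{dist}(y,\mathcal V(x))\ge\varepsilon\}$ misses $\mathcal V(x)$, so its preimage has density zero at $x$. This proves both density assertions. They imply that $u$ has an approximate limit at $x$ if and only if $\#\mathcal V(x)=1$.

Finally, if $\#\mathcal V(x)\ge2$, then $x\in\partial_*u^{-1}(B)$ for a sufficiently small $B\in\mathcal B$ containing a point of $\mathcal V(x)$. Therefore
$$\mathcal J(u)\subset N\cup\bigcup_{B\in\mathcal B}\partial_*u^{-1}(B),$$
and this set is $\sigma$-finite for $\mathcal H$ by (P2). ∎

## References

[AJ] E. Alvarado, J. Jung, J. Mason, S. Pothagoni, B. Schweinhart, *The volume exchange metric*, arXiv:2610.26897.

[A1] L. Ambrosio, *Metric space valued functions of bounded variation*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 17 (1990), 439–478.

[A2] L. Ambrosio, *Fine properties of sets of finite perimeter in doubling metric measure spaces*, Set-Valued Anal. 10 (2002), 111–128.

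[AD] L. Ambrosio, S. Di Marino, *Equivalent definitions of BV space and of total variation on metric measure spaces*, J. Funct. Anal. 266 (2014), 4150–4188.

[AMP] L. Ambrosio, M. Miranda Jr., D. Pallara, *Special functions of bounded variation in doubling metric measure spaces*, Quad. Mat. 14 (2004), 1–45.

[APS] L. Ambrosio, E. Pasqualetto, N. Shanmugalingam, *On the equivalence of BV notions in metric measure spaces*, arXiv:2606.22899.

[BNP] C. Brena, F. Nobili, E. Pasqualetto, *Maps of bounded variation from PI spaces to metric spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 1475–1519.

[CKS] I. Caamaño, J. Kline, N. Shanmugalingam, *Fine properties of metric space-valued mappings of bounded variation in metric measure spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci., doi:10.2422/2036-2145.202309_017; arXiv:2308.10353.

[D] S. Di Marino, *Recent advances on BV and Sobolev spaces in metric measure spaces*, PhD thesis, Scuola Normale Superiore, 2014.

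[DEKS] E. Durand-Cartagena, S. Eriksson-Bique, R. Korte, N. Shanmugalingam, *Equivalence of two BV classes of functions in metric spaces, and existence of a Semmes family of curves under a 1-Poincaré inequality*, Adv. Calc. Var. 14 (2021); arXiv:1809.03861.

[HKLL] H. Hakkarainen, J. Kinnunen, P. Lahti, P. Lehtelä, *Relaxation and integral representation for functionals of linear growth on metric measure spaces*, Anal. Geom. Metr. Spaces 4 (2016); arXiv:1401.5717.

[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[LS] P. Lahti, N. Shanmugalingam, *Fine properties and a notion of quasicontinuity for BV functions on metric spaces*, J. Math. Pures Appl. 107 (2017); arXiv:1511.05504.

[L] J. Lindenstrauss, *Extension of compact operators*, Mem. Amer. Math. Soc. 48 (1964).

[LR] J. Lindenstrauss, H. P. Rosenthal, *The $\mathcal L_p$ spaces*, Israel J. Math. 7 (1969), 325–349.

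[Ma] O. Martio, *Functions of bounded variation and curves in metric measure spaces*, Adv. Calc. Var. 9 (2016), 305–322.

[Mi] M. Miranda Jr., *Functions of bounded variation on "good" metric spaces*, J. Math. Pures Appl. 82 (2003), 975–1004.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[TJ] N. Tomczak-Jaegermann, *Banach–Mazur Distances and Finite-Dimensional Operator Ideals*, Longman, 1989.
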